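\documentclass[reqno,10pt]{amsart}

\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Circ}{Circ}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Long-time validity of a two-parameter relaxation]{The threshold for the long-time validity of a two-parameter hyperbolic relaxation of the incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

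\subjclass[2020]{Primary 35Q30; Secondary 35L60, 35B41, 35B44, 76D05}
\keywords{Incompressible Navier-Stokes equations, relaxation approximations, artificial compressibility, subcharacteristic condition, invariant measures, Leray solutions}

\begin{abstract}
We study whether the hyperbolic relaxation system of Huang, Rohde, Yong and Zhang, with compressibility $\epsilon$ and relaxation time $\delta$, reproduces the long-time behavior of forced Navier-Stokes flows. For every nonzero smooth steady force on $\mathbb T^2$, the answer changes at $\delta\asymp\sqrt\epsilon$. If $\delta/\sqrt\epsilon$ is below an explicit constant, solutions with large prepared data are global and recover the Navier-Stokes attractor and invariant measures. If it is above a second constant, a generic solution blows up, grows exponentially, or has a wrong mean flow. The two constants coincide for the Kolmogorov flow. In three-dimensional domains with no-slip walls, and for $\delta=o(\sqrt\epsilon)$, a version with a modified equilibrium stress converges along subsequences to Leray solutions, for all times and all finite-energy data.
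\end{abstract}

\maketitle

\section{Introduction}

Let a fluid in $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d=2,3$, be driven by a smooth, steady, solenoidal force $f$ of zero mean. Its velocity and pressure solve
\begin{equation}\label{eq:ns}
 \dive u^{NS}=0,\qquad \partial_tu^{NS}+\dive(u^{NS}\otimes u^{NS})+\nabla p^{NS}=\Delta u^{NS}+f .
\end{equation}
Huang, Rohde, Yong and Zhang \cite{HRYZ} proposed, for $f=0$, to replace \eqref{eq:ns} by the first-order system
\begin{equation}\label{eq:relax}
\left\{\
\begin{aligned}
 &\epsilon\partial_tp+\dive u=0,\\
 &\partial_tu+\dive U+\nabla p=f,\\
 &\delta\partial_tU+\nabla u=u\otimes u-U,
\end{aligned}\right.
\end{equation}
where $0<\epsilon,\delta\le1$. It joins Chorin's artificial compressibility \cite{Chorin} to the relaxation of Brenier, Natalini and Puel \cite{BNP}. The system is semilinear and symmetric hyperbolic, and one stated motivation for it is the computation of turbulence statistics, such as the multi-point distributions of \cite{Lundgren}. That application needs control of forced solutions for infinite time.

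The existing theory of \eqref{eq:relax} concerns unforced flows. Convergence to smooth solutions on bounded time intervals is proved in \cite{HRYZ} for $d=2$ and in \cite{HRZ} for $d=3$. In both papers the velocity converges with no relation between the parameters, while the pressure estimates assume $\delta=O(\sqrt\epsilon)$. Other relations are raised as an open direction in \cite{HRYZ}. Wang and Lin \cite{WL1,WL2} construct correctors and, for $\epsilon\asymp\delta$, prove global decay near the rest state.

More is known when $\epsilon=0$, a case in which the pressure is nonlocal \cite{BNP,PR}. The closest result to ours is due to Ilyin, Rykov and Zelik \cite{IRZ}, who prove convergence of attractors in planar domains as $\delta\to0$. Blow-up for large data in related models is shown in \cite{Escudero,IRZ}. Leray solutions have been obtained from the parabolic artificial compressibility method \cite{DM} and from the Boltzmann equation \cite{GSR}. For models with finitely many velocities, see \cite{BN,Gu}.

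We show that $\delta\asymp\sqrt\epsilon$ is a true threshold for the dynamics of \eqref{eq:relax}. Set
\begin{equation}\label{eq:kappa}
 a=\Big(\frac1\epsilon+\frac1\delta\Big)^{1/2},\qquad \kappa=\delta a=\Big(\delta+\frac{\delta^2}{\epsilon}\Big)^{1/2}.
\end{equation}
Here $a$ is the largest wave speed of \eqref{eq:relax}. At equilibrium $U=u\otimes u$, sound travels in a direction $e$ with the speeds $u\cdot e\pm((u\cdot e)^2+1/\epsilon)^{1/2}$. The subcharacteristic condition \cite{Liu} asks that these lie in $(-a,a)$ for all $e$. This is equivalent to
\begin{equation}\label{eq:sub}
 2\kappa|u|<1 .
\end{equation}
When \eqref{eq:sub} fails, short sound waves grow at the rate $(2\kappa u\cdot e-1)/(2\kappa^2)$. This rate never exceeds $|u|^2/2$, so it does not obstruct convergence on bounded time intervals. For large times it decides the outcome.

The analysis has two main ingredients. The first is a modulated energy that is dissipative in the whole range \eqref{eq:sub}, uniformly in $\epsilon$ and $\delta$. It refines the multiplier of \cite{BNP}, and similar multipliers are used for the Moore-Gibson-Thompson equation \cite{KLM}. We combine it with repeated finite-time comparison, as in \cite{IRZ}. The second is a bound on the mean circulation of generic solutions. It comes from Baire's theorem and the transport of wave amplitudes along rays, a classical tool for damped waves \cite{RT}. Since every nonzero force sustains a mean circulation, no force escapes the threshold.

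Section \ref{sec:main} states the results and the energy lemma. Section \ref{sec:conv} treats the regime below the threshold and Section \ref{sec:fail} the regime above it. Three-dimensional flows with walls are the subject of Section \ref{sec:leray}, and Section \ref{sec:concl} concludes.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $(\cdot,\cdot)_k$ and $\|\cdot\|_k$ for those of $H^k$ (sums over all $\partial^\alpha$ with $|\alpha|\le k$), and $\dist$ for the distance in $L^\infty$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\dive U)_i=\partial_jU_{ij}$. The Leray projection is $P$, and $Q=I-P$. For $W=(p,u,U)$ we put
\[
 \nn{W}_k^2=\epsilon\|p\|_k^2+\|u\|_k^2+\delta\|U\|_k^2,\qquad
 N(W)^2=\epsilon\|p\|^2+\|Qu\|^2+\delta\|U\|^2 .
\]
For an integer $s\ge2$, $X^s$ is the space of all $W\in H^s(\mathbb T^d)$ for which $p$ and $u$ have zero mean. The constants $c,C>0$ do not depend on time, nor on $(\epsilon,\delta)$ except in Section \ref{sec:fail}.

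\section{Main results}\label{sec:main}

Each $W_0\in X^s$ generates a unique maximal solution $W\in C([0,T^*);X^s)$ of \eqref{eq:relax}, which depends continuously on $W_0$ \cite{Kato}. By symmetry and the product inequality,
\begin{equation}\label{eq:basic}
 \frac d{dt}\nn W_s^2+\|U\|_s^2\le\|u\otimes u\|_s^2+2(f,u)_s\le C(1+\|u\|_{L^\infty}^2)\|u\|_s^2+C .
\end{equation}
Hence $T^*<\infty$ only if $u$ is unbounded.

For $d=2$, let $S(t)$ be the solution semigroup of \eqref{eq:ns} on solenoidal fields of zero mean. Its global attractor $\cA$ is bounded in every $H^k$, and for every $M$ and $s\ge3$,
\begin{equation}\label{eq:NSfacts}
 \sup_{t\ge0,\ \|b\|_s\le M}\|S(t)b\|_s<\infty,\qquad
 \lim_{t\to\infty}\ \sup_{\|b\|_s\le M}\dist(S(t)b,\cA)=0;
\end{equation}
see \cite[Chapters III and IV]{Temam}. Let $\cM$ be the set of invariant probability measures on $\cA$, and let $\bar u_\mu=\int b\,d\mu(b)$ be the mean flow of $\mu\in\cM$. For a continuous field $b$ on $\mathbb T^d$ define the seminorm
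\[
 \Circ(b)=\sup_\ell\frac1{|\ell|}\int_\ell b\cdot dl\le\|b\|_{L^\infty},
\]
where $\ell$ ranges over the oriented closed geodesics. The threshold is expressed through two velocities that depend only on $f$:
\[
 V=\max_{b\in\cA}\|b\|_{L^\infty},\qquad \Gamma=\inf_{\mu\in\cM}\Circ(\bar u_\mu).
\]

\begin{theorem}\label{thm:conv}
Let $d=2$, $f\ne0$, $s\ge3$, $0<\gamma<1$ and $M>0$. There are $r_0,c,C>0$, depending only on $f,s,\gamma,M$, such that whenever
\begin{equation}\label{eq:hyp}
 2\kappa V\le1-\gamma,\qquad \nn{W_0}_s\le M,\qquad N(W_0)+\epsilon+\delta\le r_0,
\end{equation}
the solution of \eqref{eq:relax} is global and satisfies, for all $t\ge0$,
\begin{equation}\label{eq:global}
 \nn{W(t)}_s\le C,\qquad N(W(t))\le CN(W_0)^{1/2}e^{-ct}+C(\epsilon+\delta)^{1/4}.
\end{equation}
Moreover, let $u^n$ be the velocities of such solutions with $\epsilon_n+\delta_n\to0$, and let $t_n\to\infty$ at any rate. Then $\dist(u^n(t_n),\cA)\to0$. The laws $\mu_n$ of $u^n(t)$, with $t$ uniformly distributed in $[0,t_n]$, form a weakly precompact sequence of measures on $C(\mathbb T^2;\mathbb R^2)$, and all its limit points belong to $\cM$.
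\end{theorem}

In particular, the time-averaged multi-point distributions of the velocity approach those of Navier-Stokes invariant measures. The solenoidal part of $u_0$ may be arbitrarily large, and the data allowed by \eqref{eq:hyp} with $\epsilon+\delta<r_0$ contain an open subset of $X^s$. The next theorem holds for each fixed pair of parameters.

\begin{theorem}\label{thm:circ}
Let $d\in\{2,3\}$ and $s\ge2$, and fix $\epsilon,\delta$. There is a residual set $\mathcal G\subset X^s$ such that every global solution with $W_0\in\mathcal G$ satisfies
\[
 \limsup_{T\to\infty}\ \Circ\Big(\frac1T\int_0^Tu\,dt\Big)\le\frac1{2\kappa}+\kappa\beta,\qquad
 \beta:=\max\Big\{0,\ \limsup_{t\to\infty}\frac{\log\|u(t)\|_s}t\Big\}.
\]
\end{theorem}

Together the two theorems locate the threshold.

\begin{corollary}\label{cor:threshold}
Let $d=2$, $s\ge3$ and $f\neq0$. Then $0<\Gamma\le V<\infty$, and the following statements hold.
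\begin{enumerate}
\item[(i)] If $\delta\le\theta\sqrt\epsilon$ with $\theta<1/(2V)$, then Theorem \ref{thm:conv} applies for all small $\epsilon$.
\item[(ii)] If $\delta\ge\theta\sqrt\epsilon$ with $\theta>1/(2\Gamma)$, then for every $W_0\in\mathcal G$ the solution blows up in finite time, or $\beta>0$, or
\[
 \liminf_{T\to\infty}\ \inf_{\mu\in\cM}\Big\|\frac1T\int_0^Tu\,dt-\bar u_\mu\Big\|_{L^\infty}\ge\Gamma-\frac1{2\theta}>0 .
\]
\item[(iii)] For the Kolmogorov force $f=4\pi^2A(\sin2\pi x_2,0)$ with $A>0$, we have $\Gamma=V=A$. The threshold is then exactly $\delta/\sqrt\epsilon=1/(2A)$.
\end{enumerate}
\end{corollary}

Thus a family of parameters $(\epsilon,\delta)\to0$ yields the conclusions of Theorem \ref{thm:conv} for every nonzero force if and only if $\delta=o(\sqrt\epsilon)$. If $\delta/\sqrt\epsilon\to\infty$, they fail for every nonzero force. In the whole space the instability leads to a singularity, however small the perturbation.

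\begin{theorem}\label{thm:blow}
Consider \eqref{eq:relax} in $\mathbb R^d$ with $f=0$, and let $m\in\mathbb R^d$ satisfy $2\kappa|m|>1$. For every nonzero solenoidal $v_0\in C_c^\infty(\mathbb R^d)$, the smooth solution with data
\[
 p_0=0,\qquad u_0=m+v_0,\qquad U_0=u_0\otimes u_0-\nabla u_0
\]
blows up in finite time.
\end{theorem}

For large three-dimensional flows there is no a priori bound that would guarantee \eqref{eq:sub}. We therefore build the condition into the equilibrium stress. For $R\ge1$ let
\[
 H_R(u)=\begin{cases}|u|^2/2,&|u|\le R,\\ R|u|-R^2/2,&|u|>R,\end{cases}\qquad
 F_R(u)=\min\Big\{1,\frac R{|u|}\Big\}\,u\otimes u+H_R(u)I .
\]
The isotropic term only shifts the limiting pressure. It is borrowed from the energy-conserving form of the convection in \cite{EMAC}. In a bounded Lipschitz domain $\Omega\subset\mathbb R^3$ we consider
\begin{equation}\label{eq:sat}
 \epsilon\partial_tp+\dive u=0,\quad \partial_tu+\dive U+\nabla p=f,\quad
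 \delta\partial_tU+\nabla u=F_R(u)-U,\quad u|_{\partial\Omega}=0 .
\end{equation}
This system has the same principal part as \eqref{eq:relax}. Let $L^2_\sigma=PL^2(\Omega)$. By a weak solution of \eqref{eq:ns} we mean a weakly continuous curve $u:[0,\infty)\to L^2_\sigma$ that lies in $L^2_{loc}([0,\infty);H^1_0)$ and satisfies \eqref{eq:ns} against solenoidal test fields.

\begin{theorem}\label{thm:leray}
Let $f\in L^2_\sigma$. For all $\epsilon,\delta,R$ and all $L^2$ data, \eqref{eq:sat} has a unique global mild solution. Suppose now that
\begin{equation}\label{eq:scal}
 \epsilon_n\to0,\qquad \delta_n=o(\sqrt{\epsilon_n}),\qquad R_n\to\infty,\qquad(\kappa_n+\epsilon_n^{1/4})R_n\to0 .
\end{equation}
Given any $u_0\in L^2_\sigma$, take solenoidal $u_0^n\in H^1_0$ with $u_0^n\to u_0$ in $L^2$ and $\delta_n\|\nabla u_0^n\|^2\to0$. Let $u^n$ be the velocity of the solution with data $(0,u_0^n,0)$.
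\begin{enumerate}
\item[(i)] Along a subsequence, $u^n\rightharpoonup u$ in $L^2_{loc}([0,\infty);H^1_0)$ and $Pu^n\to u$ in $L^2_{loc}([0,\infty);L^2)$. The limit is a Leray solution: it is a weak solution with $u(0)=u_0$ and
\begin{equation}\label{eq:leray}
 \frac12\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le\frac12\|u_0\|^2+\int_0^t(f,u)\qquad\text{for all }t\ge0 .
\end{equation}
\item[(ii)] Let $t_n\to\infty$ at any rate, and let $\nu_n$ be the law of the trajectory $Pu^n(t+\cdot)$, with $t$ uniform in $[0,t_n]$. Give trajectories the topology of locally uniform weak $L^2$ convergence. Then a subsequence of $\nu_n$ converges weakly to a shift-invariant probability measure $\nu$ carried by weak solutions, and
$\int\!\int_0^1\|\nabla b(t)\|^2dt\,d\nu(b)\le\int(f,b(0))\,d\nu(b)$.
\end{enumerate}
\end{theorem}

Suitable $R_n$ and $u_0^n$ always exist when $\delta_n=o(\sqrt{\epsilon_n})$. Theorems \ref{thm:conv} and \ref{thm:leray} both rest on the following lemma. Put
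\[
 \eta=\frac{\epsilon\delta}{\epsilon+2\delta},\qquad\tau=\delta+\eta,
\]
and for a pair $(p,u)$ define
\begin{align*}
 E&=\frac12\Big(\|u+\delta u_t\|^2+\delta\eta\|u_t\|^2+\epsilon\|p+\tau p_t\|^2+\tau\|\nabla u\|^2-\frac{\tau\eta}\epsilon\|\dive u\|^2\Big),\\
 D&=\eta\|u_t\|^2+\Big(1-\frac\eta\epsilon\Big)\|\nabla u\|^2 .
\end{align*}

\begin{lemma}\label{lem:energy}
On $\mathbb T^d$ or $\Omega$, let $p\in C^1_tL^2$, $u\in C_tH^1\cap C^1_tL^2$ and $g\in L^2_tL^2$, with $u|_{\partial\Omega}=0$ in the second case. Suppose that
\begin{equation}\label{eq:second}
 \epsilon p_t+\dive u=0,\qquad(1+\delta\partial_t)(u_t+\nabla p)-\Delta u=g .
\end{equation}
Then
\begin{equation}\label{eq:id}
 E'+D+\frac\eta\epsilon\|\curl u\|^2=(g,u+\tau u_t).
\end{equation}
Furthermore,
\begin{gather}
 \tau\|u_t\|\,\|\nabla u\|\le\kappa D,\qquad \tau^2\|u_t\|^2\le4\kappa^2D,\qquad\|\nabla u\|^2\le2D,\label{eq:key}\\
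 \tfrac12\|u+\delta u_t\|^2+\tfrac12\epsilon\|p+\tau p_t\|^2\le E\le C(\|u\|^2+\epsilon\|p\|^2+\kappa^2D).\label{eq:Ebounds}
\end{gather}
\end{lemma}

\begin{proof}
After mollifying in time, we may test the second equation with $u+\tau u_t$. The three terms on the left give
\begin{align*}
 (\partial_t(u+\delta u_t),u+\tau u_t)&=\tfrac12\tfrac d{dt}\big(\|u+\delta u_t\|^2+\delta\eta\|u_t\|^2\big)+\eta\|u_t\|^2,\\
 \epsilon(p+\delta p_t,p_t+\tau p_{tt})&=\tfrac12\tfrac d{dt}\big(\epsilon\|p+\tau p_t\|^2-\epsilon\tau\eta\|p_t\|^2\big)-\epsilon\eta\|p_t\|^2,\\
 (\nabla u,\nabla u+\tau\nabla u_t)&=\tfrac12\tfrac d{dt}\tau\|\nabla u\|^2+\|\nabla u\|^2 .
\end{align*}
Since $\epsilon p_t=-\dive u$ and $\|\nabla u\|^2=\|\dive u\|^2+\|\curl u\|^2$, their sum is \eqref{eq:id}. Our choice of $\eta$ satisfies
\[
 \eta\le\min\{\epsilon/2,\delta\},\qquad 4\kappa^2\eta(1-\eta/\epsilon)=\tau^2 .
\]
This and the arithmetic-geometric mean inequality prove \eqref{eq:key}. The bounds \eqref{eq:Ebounds} follow from \eqref{eq:key}, $\tau\le2\delta\le2\kappa^2$ and $\tau^2\le2\kappa^2\epsilon$.
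\end{proof}

Applying $1+\delta\partial_t$ to the momentum equation shows that solutions of \eqref{eq:relax} satisfy \eqref{eq:second} with $g=f-\dive(u\otimes u)$. Since
\begin{equation}\label{eq:conv}
 \|u\cdot\nabla z+u\dive z\|\le2\|u\|_{L^\infty}\|\nabla z\|,
\end{equation}
the first inequality in \eqref{eq:key} absorbs the convection precisely in the range \eqref{eq:sub}.

\section{Long-time convergence}\label{sec:conv}

In this section $d=2$ and $s\ge3$. We repeatedly use the interpolation inequality
\begin{equation}\label{eq:agmon}
 \|z\|_{L^\infty}\le C\|z\|^{1/2}\|z\|_3^{1/2}.
\end{equation}
We begin with a finite-time estimate of the type proved in \cite{HRYZ}. It requires no condition on $\kappa$.

\begin{lemma}\label{lem:finite}
For all $M,T>0$ there is a constant $C$ with the following property. If $\nn{W_0}_s\le M$ and $\omega:=N(W_0)+\sqrt{\epsilon+\delta}\le1/C$, then the solution exists on $[0,T]$ and satisfies there
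\[
 \nn W_s\le C,\qquad N(W)\le C\omega,\qquad\|u-S(t)Pu_0\|_{L^\infty}+\|Qu\|_{L^\infty}\le C\omega^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $u^{NS}=S(t)Pu_0$, let $p^{NS}$ be its pressure with zero mean, and let $U^{NS}=u^{NS}\otimes u^{NS}-\nabla u^{NS}$. By \eqref{eq:NSfacts}, the fields $p^{NS}$, $U^{NS}$ and their time derivatives are bounded in $L^2$. Put $Z=W-(p^{NS},u^{NS},U^{NS})$, so that $\nn{Z(0)}_0\le C\omega$.

As long as $\|u-u^{NS}\|_{L^\infty}\le1$, estimate \eqref{eq:basic} bounds $\nn W_s$, and the symmetric energy estimate for $Z$ gives
\[
 \frac d{dt}\nn Z_0^2\le\nn Z_0^2+\epsilon\|p^{NS}_t\|^2+\|u\otimes u-u^{NS}\otimes u^{NS}\|^2+\delta^2\|U^{NS}_t\|^2\le C\nn Z_0^2+C\omega^2 .
\]
Thus $\nn Z_0\le C\omega$. By \eqref{eq:agmon} the stated bounds follow. For small $\omega$ they improve the assumed $L^\infty$ bound, which therefore holds on $[0,T]$.
\end{proof}

From now on $2\kappa V\le1-\gamma$. Since $f\neq0$, we have $V>0$, so $\kappa$ is bounded. To damp the pressure we use $\chi_k=\epsilon(u,\nabla\Delta^{-1}p)_k$. The first two equations of \eqref{eq:relax} yield
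\begin{equation}\label{eq:chi}
 \chi_k'=\epsilon\|p\|_k^2+\epsilon(U,\nabla^2\Delta^{-1}p)_k-\|Qu\|_k^2\ge\frac\epsilon2\|p\|_k^2-\frac\epsilon2\|U\|_k^2-\|Qu\|_k^2,
\end{equation}
and clearly $|\chi_k|\le\frac12\sqrt\epsilon\,\nn W_k^2$.

\begin{proposition}\label{prop:Hs}
Let $\rho>0$ be sufficiently small in terms of $f,s,\gamma$. If $\dist(u(t),\cA)\le\rho$ on $[t_0,t_1]$, then $\nn{W(t)}_s\le C(1+\nn{W(t_0)}_s)$ on $[t_0,t_1]$, where $C=C(f,s,\gamma,\rho)$.
\end{proposition}

\begin{proof}
Let $E_\alpha,D_\alpha$ be the functionals of the pair $(\partial^\alpha p,\partial^\alpha u)$, and let $E_*,D_*$ be their sums over $|\alpha|\le s-1$. Poincar\'e's inequality gives $\|u\|_s^2\le CD_*$. From \eqref{eq:Ebounds}, $u_t=f-\dive U-\nabla p$ and $\eta\le\min\{\epsilon,\delta\}$ we obtain
\begin{equation}\label{eq:Estar}
 0\le E_*\le C(\nn W_s^2+1).
\end{equation}
In the estimates of $E_*'$ below, only the constants written $C_\rho$ depend on $\rho\le1$. Since $u$ is bounded, interpolation gives $\|u\|_{s-1}\le\rho\|u\|_s+C_\rho$. We write
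\[
 \partial^\alpha\dive(u\otimes u)=u\cdot\nabla\partial^\alpha u+u\dive\partial^\alpha u+r_\alpha .
\]
The remainder $r_\alpha$ is a sum of products $\partial^{\alpha'}u\,\partial^{\alpha''}u$ with $\alpha',\alpha''\ne0$ and $|\alpha'|+|\alpha''|\le s$. At each time, decompose $u=b+h$ with $b\in\cA$ and $\|h\|_{L^\infty}\le\rho$. The Gagliardo-Nirenberg inequality bounds the products of derivatives of $h$ by $C\|h\|_{L^\infty}\|h\|_s$. The products that contain $b$ are bounded by $C(\|u\|_{s-1}+1)$. Hence $\|r_\alpha\|\le C\rho\|u\|_s+C_\rho$.

For $g_\alpha=\partial^\alpha f-\partial^\alpha\dive(u\otimes u)$, inequalities \eqref{eq:key} and \eqref{eq:conv} now give
\begin{align*}
 |(g_\alpha,\tau\partial^\alpha u_t)|&\le2\kappa(V+\rho)D_\alpha+2\kappa D_*^{1/2}(C\rho\|u\|_s+C_\rho),\\
 |(g_\alpha,\partial^\alpha u)|&\le C\|u\|_s(\|u\|_{s-1}+1).
\end{align*}
We sum \eqref{eq:id} over $\alpha$ and use Young's inequality to find $E_*'+(\gamma-C\rho)D_*\le C_\rho$. For small $\rho$, this implies $E_*'+c\|u\|_s^2\le C$.

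Finally, let $\cL=\nn W_s^2-\chi_s+KE_*$ with a large constant $K$. By \eqref{eq:basic} and \eqref{eq:chi},
\[
 \cL'+c\big(\epsilon\|p\|_s^2+\|u\|_s^2+\|U\|_s^2\big)\le C .
\]
By \eqref{eq:Estar}, $\frac12\nn W_s^2\le\cL\le C(\nn W_s^2+1)$. So $\cL'+c\cL\le C$, and the claim follows.
\end{proof}

The next step shows that sound waves do not accumulate.

\begin{proposition}\label{prop:sound}
Let $\rho>0$ be sufficiently small in terms of $f,\gamma$. Suppose that on $[t_0,t_1]$
\begin{equation}\label{eq:boot}
 \dist(u(t),\cA)\le\rho,\qquad\|Qu(t)\|_{L^\infty}\le\rho,
\end{equation}
and that $\nn W_s+\|U\|_1\le K$. Then, with constants depending on $K$,
\[
 N(W(t))\le CN(W(t_0))^{1/2}e^{-c(t-t_0)}+C(\epsilon+\delta)^{1/4}\qquad\text{on }[t_0,t_1].
\]
\end{proposition}

\begin{proof}
Put $v=Qu$ and $w=Pu$. The pair $(p,v)$ satisfies \eqref{eq:second} with $g=-Q\dive(u\otimes u)$. Let $E,D$ be its functionals. We split $u\otimes u$ into three parts.

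For a gradient field $z$ the matrix $\nabla z$ is symmetric. Since $\dive w=0$,
\[
 (\dive(w\otimes v+v\otimes w),z)=-2\int w_iv_j\partial_iz_j\,dx=2(w\cdot\nabla v,z).
\]
This vanishes for $z=v$. For $z=\tau v_t$ its modulus is at most $2\kappa(V+2\rho)D$, by \eqref{eq:key}. Next, \eqref{eq:conv} and Poincar\'e's inequality give $|(\dive(v\otimes v),v+\tau v_t)|\le C\rho D$, with $C$ independent of $K$. For small $\rho$, these two contributions total at most $(1-\gamma/2)D$.

For the last part write $-Q\dive(w\otimes w)=\nabla\pi$, where $\pi=-\Delta^{-1}\dive\dive(w\otimes w)$. Then
\[
 (\nabla\pi,v+\tau v_t)=\frac d{dt}\,\epsilon(\pi,p+\tau p_t)-\epsilon(\pi_t,p+\tau p_t).
\]
As $w_t=f-P\dive U$ is bounded in $L^2$, so are $\pi$ and $\pi_t$. Also $\epsilon\|p+\tau p_t\|\le\epsilon\|p\|+\tau\|\dive u\|\le C\sqrt\epsilon$, because $\tau\le2\kappa\sqrt\epsilon$.

Let $Y=E-\epsilon(\pi,p+\tau p_t)-\zeta\chi_0$ with a small constant $\zeta>0$. The above estimates and \eqref{eq:chi} give
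\[
 Y'+c(D+\epsilon\|p\|^2)\le C\sqrt\epsilon,\qquad|Y-E|\le C\sqrt\epsilon .
\]
By \eqref{eq:Ebounds}, $E\le C(D+\epsilon\|p\|^2)$. Therefore $E(t)\le e^{-c(t-t_0)}E(t_0)+C\sqrt\epsilon$. Using $v_t=-Q\dive U-\nabla p$ and $\|z\|_1^2\le C\|z\|\|z\|_2$, we find at time $t_0$
\[
 E\le C(\epsilon\|p\|_1^2+\|v\|_1^2+\delta\|U\|_1^2)\le CN(W).
\]
The lower bound in \eqref{eq:Ebounds} now controls $v+\delta v_t$ and $\sqrt\epsilon(p+\tau p_t)$. Solving these first-order equations in time gives the stated bound for $\|v\|$ and $\sqrt\epsilon\|p\|$. Lastly, $\delta\|U\|^2\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Fix $\rho$ as in the two propositions, and choose constants in the following order.
\begin{itemize}
\item By \eqref{eq:NSfacts}, take $T_0\ge1$ with $\dist(S(t)b,\cA)\le\rho/4$ for $t\ge T_0$ and $\|b\|_s\le M$.
\item Let $M_0$ be the bound on $\nn W_s$ in Lemma \ref{lem:finite} for $(M,T_0)$.
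\item Let $M_1\ge M_0$ be the bound in Proposition \ref{prop:Hs} for $\nn{W(t_0)}_s\le M_0$.
\item Take $T_1$ with $\dist(S(T_1)b,\cA)\le\rho/4$ for $\|b\|_s\le M_1$.
\end{itemize}
If $r_0$ is small, Lemma \ref{lem:finite} for $(M,T_0+T_1)$ shows that \eqref{eq:boot} holds on $[T_0,T_0+T_1]$.

Let $t^*$ be the supremum of all $t$ such that the solution exists and satisfies \eqref{eq:boot} on $[T_0,t]$. Suppose $t^*<\infty$. We have $\nn W_s\le M_1$ on $[0,t^*)$, so the solution continues beyond $t^*$. The third equation of \eqref{eq:relax} gives
\[
 \|U(t)\|_1\le e^{-t/\delta}\delta^{-1/2}M+C\le C\qquad\text{for }1\le t\le t^* .
\]
Proposition \ref{prop:sound} thus applies on $[T_0,t^*]$. With Lemma \ref{lem:finite} on $[0,T_0]$, it proves \eqref{eq:global} on $[0,t^*]$. In particular, $N(W(t^*-T_1))\le Cr_0^{1/4}$. We restart Lemma \ref{lem:finite} at time $t^*-T_1$, for the pair $(M_1,T_1)$. For small $r_0$ it gives \eqref{eq:boot} at $t^*$ with $\rho/2$ in place of $\rho$. This contradicts the definition of $t^*$. Hence $t^*=\infty$, and the same estimates give \eqref{eq:global} for all $t$.

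For the remaining assertions, \eqref{eq:global} and Lemma \ref{lem:finite} show that for every fixed $T$,
\begin{equation}\label{eq:shadow}
 \lim_{n\to\infty,\ t\to\infty}\|u^n(t+T)-S(T)Pu^n(t)\|_{L^\infty}=0
\end{equation}
as a joint limit. Taking $t=t_n-T$ and then $T$ large in \eqref{eq:NSfacts}, we get $\dist(u^n(t_n),\cA)\to0$.

All $\mu_n$ are carried by one ball of $H^s$. This ball is compact in $C(\mathbb T^2;\mathbb R^2)$, and $S(T)P$ is continuous on it. If $\mu$ is a limit point and $\Phi$ is bounded and continuous, then \eqref{eq:shadow} gives $\int\Phi\,d\mu=\int\Phi(S(T)Pb)\,d\mu(b)$. Letting $T\to\infty$ with $\Phi=\min\{1,\dist(\cdot,\cA)\}$ shows that $\mu$ is carried by $\cA$. Hence $\mu\in\cM$.
\end{proof}

\begin{remark}
The assumption $d=2$ was used only through \eqref{eq:NSfacts}. The theorem holds on $\mathbb T^3$ for any compact invariant set $\cA$ that is bounded in every $H^k$, provided \eqref{eq:NSfacts} holds for the fields $b$ in an $L^\infty$ neighborhood of $\cA$ and $Pu_0$ lies in that neighborhood.
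\end{remark}

\section{Failure above the threshold}\label{sec:fail}

Here $\epsilon$ and $\delta$ are fixed.

\begin{proof}[Proof of Theorem \ref{thm:circ}]
For $K\in\mathbb N$ and rational $\beta'>0$, let $\mathcal F_{K,\beta'}$ be the set of data whose solution is global and satisfies $\|u(t)\|_s\le Ke^{\beta't}$ for all $t$. This set is closed, by continuous dependence and \eqref{eq:basic}. Its boundary is therefore nowhere dense. Let $\mathcal G$ be the complement of the union of these countably many boundaries.

Take $W_0\in\mathcal G$ with a global solution and $\beta<\infty$, and take a rational $\beta'>\beta$. Then $W_0$ belongs to some $\mathcal F_{K,\beta'}$, hence to its interior. Let $r>0$ be the radius of a ball about $W_0$ contained in this set. We perturb $W_0$ by short sound waves.

In the variables $(\sqrt\epsilon p,u,\sqrt\delta U)$ the principal part of \eqref{eq:relax} is $\partial_t+\sum A_j\partial_j$, with the symmetric symbol
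\[
 A(e)(q,v,Y)=\big(\epsilon^{-1/2}e\cdot v,\ \epsilon^{-1/2}qe+\delta^{-1/2}Ye,\ \delta^{-1/2}v\otimes e\big).
\]
For $|e|=1$ its eigenvalues are $0$, $\pm\delta^{-1/2}$ and $\pm a$. The eigenvalue $a$ is simple, with eigenvector
\[
 \xi=\Big(\frac1{a\sqrt\epsilon},\ e,\ \frac{e\otimes e}{a\sqrt\delta}\Big),\qquad|\xi|^2=2,\qquad\xi\cdot A_j\xi=2ae_j .
\]
Let $e=k/|k|$ with $k\in\mathbb Z^d\setminus\{0\}$, let $\lambda=2\pi|k|n$, and let $\varphi$ be a real trigonometric polynomial. In the symmetric variables, add $2\lambda^{-s}\varphi\cos(\lambda e\cdot x)\xi$ to $W_0$. For large $n$ this perturbation has zero mean and norm at most $C_s\|\varphi\|$, where $C_s$ depends only on $s$ and $d$. If $\|\varphi\|=r/(2C_s)$, the perturbed data therefore lie in $\mathcal F_{K,\beta'}$. Denote the corresponding solutions by $W^n$.

The difference $Z^n=\lambda^s(W^n-W)$, in the symmetric variables, solves
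\[
 \partial_tZ^n+\sum A_j\partial_jZ^n=B_nZ^n,\qquad
 B_n(q,v,Y)=\Big(0,\ 0,\ \frac{u^n\otimes v+v\otimes u}{\sqrt\delta}-\frac Y\delta\Big).
\]
On any interval $[0,T]$ the matrices $B_n$ are uniformly bounded, so $Z^n$ is bounded in $L^\infty_tL^2$. Thus $u^n\to u$ in $L^\infty_tL^2$, and uniformly by the $H^s$ bound. Hence $B_n\to B$ uniformly, where $B$ is obtained by replacing $u^n$ with $u$.

The functions $y^n=\exp(-i\lambda(e\cdot x-at))Z^n$ satisfy
\[
 \partial_ty^n+\sum A_j\partial_jy^n+i\lambda(A(e)-a)y^n=B_ny^n,\qquad y^n(0)\rightharpoonup\varphi\xi .
\]
Let $y$ be a weak-$*$ limit in $L^\infty_tL^2$. Dividing by $\lambda$ gives $(A(e)-a)y=0$, so $y=z\xi$ for a scalar $z$. Taking the product of the equation with $\xi$ removes the singular term. Since $\xi\cdot B\xi=2u\cdot e/\kappa-1/\kappa^2$, the limit of the weak formulation is
\[
 \partial_tz+ae\cdot\nabla z=\frac{2\kappa\,u\cdot e-1}{2\kappa^2}\,z,\qquad z(0)=\varphi .
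\]
Consequently
\[
 z(t,x+ate)=\varphi(x)\exp G(t,x),\qquad G(t,x)=\int_0^t\frac{2\kappa\,e\cdot u(\sigma,x+a\sigma e)-1}{2\kappa^2}\,d\sigma .
\]

On the other hand, the velocity component $y^n_u$ of $y^n$ satisfies
\[
 \|(i+\lambda^{-1}e\cdot\nabla)^sy_u^n(t)\|=\|(e\cdot\nabla)^s(u^n-u)(t)\|\le CKe^{\beta't}.
\]
The function on the left tends to $i^sze$ in distributions. Thus $\|\varphi\exp G(t)\|\le CKe^{\beta't}$ for almost every $t$, and for every $t$ by continuity. Since trigonometric polynomials are dense in $L^2$, we conclude that
\[
 G(t,x)\le\beta't+\log(CK/r)\qquad\text{for all }t,x,
\]
with $C$ independent of the direction $e$. We average this inequality over the points $x$ of a closed geodesic $\ell$ with direction $e$. As $\ell$ is invariant under translation by $a\sigma e$,
\[
 \frac1{|\ell|}\int_\ell\Big(\frac1t\int_0^tu\,d\sigma\Big)\cdot dl\le\frac1{2\kappa}+\kappa\beta'+\frac{\kappa\log(CK/r)}t .
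\]
Take the supremum over $\ell$, let $t\to\infty$, and then let $\beta'\downarrow\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Clearly $\Gamma\le V$. Let $\mu\in\cM$ and $Y=\int\|\nabla b\|^2d\mu$. Averaging the energy equality gives $Y=(f,\bar u_\mu)$. Averaging \eqref{eq:ns} tested with $f$ gives
\[
 \|f\|^2=\int(\nabla b-b\otimes b,\nabla f)\,d\mu\le C(Y^{1/2}+Y).
\]
So $Y\ge c(f)>0$. For $k\ne0$, the Fourier coefficient $\widehat{\bar u}_\mu(k)$ is a multiple of $e=k^\perp/|k|$. The function that assigns to $x$ the mean of $e\cdot\bar u_\mu$ over the geodesic $x+\mathbb Re$ has $k$-th Fourier coefficient $e\cdot\widehat{\bar u}_\mu(k)$. Therefore $|\widehat{\bar u}_\mu(k)|\le\Circ(\bar u_\mu)$, and
\[
 c(f)\le(f,\bar u_\mu)\le\Circ(\bar u_\mu)\sum_k|\hat f(k)| .
\]
This proves $\Gamma>0$.

Statement (i) follows from $\kappa^2\le\theta^2+\delta$. Statement (ii) follows from $\kappa\ge\theta$ and Theorem \ref{thm:circ}, since $\Circ$ is a seminorm dominated by the $L^\infty$ norm. In (iii), the attractor is the single point $A(\sin2\pi x_2,0)$ by Marchioro's theorem \cite{Marchioro}; see also \cite[Chapter III]{FMRT}. Its maximal speed is attained along the whole geodesic $x_2=1/4$.
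\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
We use exponentially weighted averages, in the spirit of Sideris \cite{Sideris}. Suppose that the solution is global, and put $v=u-m$. By finite propagation, $p$, $v$ and $U-m\otimes m$ are supported in a ball $|x|\le L+at$. The unit vectors $e$ with $2\kappa\,m\cdot e>1$ span $\mathbb R^d$, so we can choose one with $e\cdot v_0\not\equiv0$. With $\phi=\exp(e\cdot x-at)$, define
\[
 y_1=\int\phi\,p,\qquad y_2=\int\phi\,e\cdot v,\qquad y_3=\int\phi\,e\cdot(U-m\otimes m)e,\qquad G=\int\phi\,(e\cdot v)^2 .
\]
Integration by parts in \eqref{eq:relax} gives the cooperative system
\[
 \epsilon(y_1'+ay_1)=y_2,\qquad y_2'+ay_2=y_1+y_3,\qquad\delta y_3'+(1+\kappa)y_3=(1+2m\cdot e)y_2+G .
\]
Initially $y_1=y_2=0$, because $\dive v_0=0$, and $y_3=G>0$. Hence all $y_j$ are positive for $t>0$.

The linear part of this system has a solution proportional to $\exp(\sigma t)$, with positive components and $\sigma>0$, if
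\[
 \sigma+a=\frac1{\epsilon(\sigma+a)}+\frac{1+2m\cdot e}{\delta\sigma+1+\kappa}.
\]
At $\sigma=0$ the right side exceeds $1/(\epsilon a)+1/\kappa=a$, because $2\kappa\,m\cdot e>1$. So a root $\sigma>0$ exists, and comparison gives $y_j\ge c\exp(\sigma t)$ for $t\ge1$. By the Cauchy-Schwarz inequality, $y_2^2\le C(1+t)^dG$. Thus for large $t$,
\[
 y_2'+ay_2\ge y_3,\qquad\delta y_3'+(1+\kappa)y_3\ge y_2^{3/2}.
\]
If $K$ is a large constant, the functions $K(T-t)^{-4}$ and $(4+a)K(T-t)^{-5}$ satisfy the reverse inequalities on $[T-1,T)$, for every $T$. For large $T$ they lie below $y_2$ and $y_3$ at time $T-1$. By comparison, $y_2\to\infty$ as $t\uparrow T$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:leray}}\label{sec:leray}

\subsection{Global solutions and uniform bounds}
The map $F_R$ is globally Lipschitz, and its entries are $(F_R)_{ij}=\partial_{u_i}(H_R(u)u_j)$. For $u\in H^1_0$ the chain rule gives
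\begin{equation}\label{eq:FR}
 (F_R(u),\nabla u)=0,\qquad|\dive F_R(u)|\le4R|\nabla u|,\qquad|F_R(u)|\le C|u|\min\{R,|u|\}.
\end{equation}
The operator $W\mapsto(\epsilon^{-1}\dive u,\ \dive(U+pI),\ \delta^{-1}\nabla u)$ with domain $\{u\in H^1_0,\ \dive(U+pI)\in L^2\}$ is skew-adjoint for the norm $\nn\cdot_0$. Indeed, its two blocks are a closed operator on $H^1_0$ and minus its adjoint. The remaining terms of \eqref{eq:sat} are globally Lipschitz on $L^2$. So mild solutions exist globally and are unique. For data in the domain, they are $C^1$ in $L^2$ and continuous in the domain \cite[Section 4.3]{CH}. This covers the data $(0,u_0^n,0)$, for which $\int_\Omega p=0$ at all times.

We take $n$ large and drop the index where possible. Apply Lemma \ref{lem:energy} with $g=f-\dive F_R(u)$. By \eqref{eq:key} and \eqref{eq:FR},
\begin{equation}\label{eq:E3}
 E'+(1-4\kappa R)D+\frac\eta\epsilon\|\curl u\|^2\le(f,u+\tau u_t)\le CD^{1/2}.
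\end{equation}
Since $u_t(0)=f$ and $p_t(0)=0$, we have $E(0)\to\frac12\|u_0\|^2$. The symmetric energy satisfies
\[
 \frac d{dt}\nn W_0^2+\|U\|^2\le\|F_R(u)\|^2+2(f,u)\le CR^2D+C .
\]
Let $\mathfrak B$ be Bogovskii's operator, a bounded right inverse of the divergence from mean-zero $L^2$ functions to $H^1_0$ \cite[Section III.3]{Galdi}. Then $\chi=\epsilon(u,\mathfrak Bp)$ satisfies $|\chi|\le C\sqrt\epsilon\,\nn W_0^2$ and
\[
 \chi'=\epsilon\|p\|^2+\epsilon(U,\nabla\mathfrak Bp)+\epsilon(f,\mathfrak Bp)-(u,\mathfrak B\dive u)\ge\frac\epsilon2\|p\|^2-C(\epsilon\|U\|^2+D+1).
\]
Put $\cL=E+\sqrt\epsilon\,\nn W_0^2-\zeta\chi$, with a small constant $\zeta>0$, and $J=D+\epsilon\|p\|^2+\sqrt\epsilon\|U\|^2$. By \eqref{eq:scal}, $\kappa R\to0$ and $\sqrt\epsilon R^2\to0$. Hence $\cL'+cJ\le C$. By \eqref{eq:Ebounds}, $E\le\cL\le CJ$. It follows that $E(t)+\int_t^{t+1}D\le C$ for all $t$.

Solving the first-order equations for $u$ and $p$ supplied by \eqref{eq:Ebounds}, we bound $\|u\|$ and $\sqrt\epsilon\|p\|$. Moreover, $U$ is an exponential time average of $F_R(u)-\nabla u$, and $\|F_R(u)\|\le C\|u\|^{1/2}\|\nabla u\|^{3/2}$. Altogether,
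\begin{equation}\label{eq:unif}
 \sup_{t\ge0}\Big(\|u(t)\|^2+\epsilon\|p(t)\|^2+\int_t^{t+1}\big(D+\|U\|^{4/3}\big)\Big)\le C .
\end{equation}

\subsection{Passage to the limit}
\begin{proposition}\label{prop:compact}
For any times $\sigma_n\ge0$, a subsequence of $u^n(\sigma_n+\cdot)$ converges weakly in $L^2_{loc}([0,\infty);H^1_0)$ to a weak solution $u$ of \eqref{eq:ns}. The fields $Pu^n(\sigma_n+\cdot)$ converge to $u$ strongly in $L^2_{loc}([0,\infty);L^2)$, and weakly in $L^2$ locally uniformly in time.
\end{proposition}

\begin{proof}
We omit the shift from the notation. For solenoidal $\varphi\in H^1_0$ we have
\[
 \frac d{dt}(Pu^n,\varphi)=(f,\varphi)+(U^n,\nabla\varphi).
\]
Also, $P$ is compact from $H^1_0$ to $L^2_\sigma$. Thus \eqref{eq:unif}, the Aubin-Lions lemma and the Arzel\`a-Ascoli theorem give the stated convergences. The limits of $u^n$ and $Pu^n$ agree because $\dive u^n=-\epsilon_n\partial_tp^n\to0$ in distributions.

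Next, $U^n-F_{R_n}(u^n)+\nabla u^n=-\delta_n\partial_tU^n\to0$ in distributions. Up to a multiple of $I$, the tensor $F_{R_n}(u^n)$ differs from $u^n\otimes u^n$ by at most $|u^n|^3/R_n$. This tends to zero in $L^1_{loc}$. It remains to pass to the limit in $\iint u^n\otimes u^n:\nabla\varphi$ for solenoidal $\varphi\in C_c^\infty((0,\infty)\times\Omega)$. We adapt the local argument of Lions and Masmoudi \cite{LM}.

Replacing $u^n$ by its spatial mollification $u^n_h$ at scale $h$ changes this integral by $O(h)$, uniformly in $n$. Fix a small $h$. On the support of $\varphi$,
\[
 \dive(u_h^n\otimes u_h^n)=\curl u_h^n\times u_h^n+u_h^n\dive u_h^n+\tfrac12\nabla|u_h^n|^2 .
\]
Here $\curl u^n_h=\curl(Pu^n)_h$ converges strongly in $L^2$, so the first term passes to the limit. The equations give
\[
 u_h^n\dive u_h^n=-\epsilon_n\partial_t(p_h^nu_h^n)+\epsilon_np_h^n(f_h-\dive U_h^n)-\tfrac12\epsilon_n\nabla(p_h^n)^2 .
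\]
When tested with $\varphi$, gradients vanish and the other two terms are $O(\sqrt{\epsilon_n})$, by \eqref{eq:unif}. Hence $\iint u_h^n\otimes u_h^n:\nabla\varphi\to\iint u_h\otimes u_h:\nabla\varphi$. Letting $h\to0$ finishes the proof.
\end{proof}

Since $D+\frac\eta\epsilon\|\curl u\|^2\ge\|\curl u\|^2$, integration of \eqref{eq:E3} gives
\begin{equation}\label{eq:E3int}
 \frac12\|(u+\delta u_t)(t)\|^2+(1-4\kappa R)\int_0^t\|\curl u\|^2\le E(0)+\int_0^t(f,u)+C\tau .
\end{equation}
For (i), use Proposition \ref{prop:compact} with $\sigma_n=0$. By \eqref{eq:key} and \eqref{eq:unif}, $\delta_n\partial_tu^n\to0$ in $L^2_{loc}L^2$. Along a further subsequence, $P(u^n+\delta_n\partial_tu^n)(t)\to u(t)$ in $L^2$ for almost every $t$. The limit satisfies $\|\curl u\|=\|\nabla u\|$. Lower semicontinuity in \eqref{eq:E3int} therefore yields \eqref{eq:leray} for almost every $t$, and weak continuity extends it to all $t$.

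For (ii), the trajectories $Pu^n(t+\cdot)$, $t\ge0$, are uniformly bounded and weakly equicontinuous by \eqref{eq:unif}. Their closure is compact and metrizable, so a subsequence of $\nu_n$ has a limit $\nu$. Shifting time by $T$ changes $\nu_n$ by at most $2T/t_n$ in total variation. Hence $\nu$ is shift-invariant. Each point of its support is a limit of trajectories $Pu^{n_k}(\sigma_k+\cdot)$ with $n_k\to\infty$. It is thus a weak solution, by Proposition \ref{prop:compact}.

Finally, divide \eqref{eq:E3int} at $t=t_n+1$ by $t_n$. The functional $b\mapsto\int_0^1\|\curl b\|^2dt$ is lower semicontinuous, $b\mapsto(f,b(0))$ is continuous, and $\curl Pu^n=\curl u^n$. Passing to the limit gives the mean energy inequality, and Theorem \ref{thm:leray} is proved.\qed

\section{Conclusions}\label{sec:concl}

The long-time behavior of \eqref{eq:relax} is governed by $\kappa=(\delta+\delta^2/\epsilon)^{1/2}$. For forced planar flows, the attractor and the invariant measures are recovered when $2\kappa V<1$. When $2\kappa\Gamma>1$, a generic solution cannot both stay bounded and have a correct mean flow. So $\epsilon$ cannot be decreased freely at fixed $\delta$ in statistical computations: it must remain above a multiple of $\delta^2$. The same energy gives Leray solutions and stationary statistics in three dimensions, once the equilibrium stress is modified.

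Several questions remain. For general forces we do not decide the range $1/(2V)\le\kappa\le1/(2\Gamma)$. On the torus we do not determine which alternative of Corollary \ref{cor:threshold}(ii) occurs. For the limits in Theorem \ref{thm:leray}, the local energy inequality is not established.

\begin{thebibliography}{99}

\bibitem{BN} R. Bianchini and R. Natalini, \emph{Convergence of a vector-BGK approximation for the incompressible Navier-Stokes equations}, Kinet. Relat. Models \textbf{12} (2019), 133--158.

\bibitem{BNP} Y. Brenier, R. Natalini and M. Puel, \emph{On a relaxation approximation of the incompressible Navier-Stokes equations}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1021--1028.

\bibitem{CH} T. Cazenave and A. Haraux, \emph{An introduction to semilinear evolution equations}, Oxford University Press, 1998.

\bibitem{EMAC} S. Charnyi, T. Heister, M. A. Olshanskii and L. G. Rebholz, \emph{On conservation laws of Navier-Stokes Galerkin discretizations}, J. Comput. Phys. \textbf{337} (2017), 289--308.

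\bibitem{Chorin} A. J. Chorin, \emph{A numerical method for solving incompressible viscous flow problems}, J. Comput. Phys. \textbf{2} (1967), 12--26.

\bibitem{DM} D. Donatelli and P. Marcati, \emph{Leray weak solutions of the incompressible Navier-Stokes system on exterior domains via the artificial compressibility method}, Indiana Univ. Math. J. \textbf{59} (2010), 1831--1852.

\bibitem{Escudero} C. Escudero, \emph{Blow-up of the hyperbolic Burgers equation}, J. Stat. Phys. \textbf{127} (2007), 327--338.

\bibitem{FMRT} C. Foias, O. Manley, R. Rosa and R. Temam, \emph{Navier-Stokes equations and turbulence}, Cambridge University Press, 2001.

\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes equations}, 2nd ed., Springer, 2011.

\bibitem{GSR} F. Golse and L. Saint-Raymond, \emph{The Navier-Stokes limit of the Boltzmann equation for bounded collision kernels}, Invent. Math. \textbf{155} (2004), 81--161.

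\bibitem{Gu} Z. Gu, X. Hu, P. Matharu, B. Protas, M. Sasada and T. Yoneda, \emph{The incompressible Navier-Stokes limit from the lattice BGK Boltzmann equation}, arXiv:2407.20804.

\bibitem{HRYZ} Q. Huang, C. Rohde, W.-A. Yong and R. Zhang, \emph{A hyperbolic relaxation approximation of the incompressible Navier-Stokes equations with artificial compressibility}, J. Differential Equations \textbf{438} (2025), 113339.

\bibitem{HRZ} Q. Huang, C. Rohde and R. Zhang, \emph{Convergence of a two-parameter hyperbolic relaxation system toward the incompressible Navier-Stokes equations}, arXiv:2601.19846.

\bibitem{IRZ} A. Ilyin, Yu. Rykov and S. Zelik, \emph{Hyperbolic relaxation of the 2D Navier-Stokes equations in a bounded domain}, Phys. D \textbf{376--377} (2018), 171--179.

\bibitem{KLM} B. Kaltenbacher, I. Lasiecka and R. Marchand, \emph{Wellposedness and exponential decay rates for the Moore-Gibson-Thompson equation arising in high intensity ultrasound}, Control Cybernet. \textbf{40} (2011), 971--988.

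\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Une approche locale de la limite incompressible}, C. R. Acad. Sci. Paris S\'er. I \textbf{329} (1999), 387--392.

\bibitem{Liu} T.-P. Liu, \emph{Hyperbolic conservation laws with relaxation}, Comm. Math. Phys. \textbf{108} (1987), 153--175.

\bibitem{Lundgren} T. S. Lundgren, \emph{Distribution functions in the statistical theory of turbulence}, Phys. Fluids \textbf{10} (1967), 969--975.

\bibitem{Marchioro} C. Marchioro, \emph{An example of absence of turbulence for any Reynolds number}, Comm. Math. Phys. \textbf{105} (1986), 99--106.

\bibitem{PR} M. Paicu and G. Raugel, \emph{Une perturbation hyperbolique des \'equations de Navier-Stokes}, ESAIM Proc. \textbf{21} (2007), 65--87.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.

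\bibitem{Sideris} T. C. Sideris, \emph{Formation of singularities in three-dimensional compressible fluids}, Comm. Math. Phys. \textbf{101} (1985), 475--485.

\bibitem{Temam} R. Temam, \emph{Infinite-dimensional dynamical systems in mechanics and physics}, 2nd ed., Springer, 1997.

\bibitem{WL1} L. Wang and W. Lin, \emph{Linear corrector estimates and corrected pressure convergence for a two-parameter hyperbolic relaxation of the incompressible Navier-Stokes equations}, arXiv:2609.13222.

\bibitem{WL2} L. Wang and W. Lin, \emph{Nonlinear concentration and optimal affine pressure recovery for a three-dimensional hyperbolic relaxation of Navier-Stokes}, arXiv:2612.08108.

\end{thebibliography}

\end{document}
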